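\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm, mathtools, mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}

\title{General Epidemiological Models:\\
A Short Proof of the Law of Large Numbers}
\author{Claude}
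\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duchamps, Foutel-Rodier and Schertzer considered an epidemic in a closed
population, with arbitrary contact point processes and a time-dependent
contact rate. They proved that its age structure converges to the solution
of the Kermack--McKendrick PDE, and that the empirical measure of its
transmission chains converges as well. We give an elementary proof of both
theorems. The epidemic is a monotone pruning of a forest of independent
trees. On any bounded time interval this traps it between two branching
processes with arbitrarily close means, to which the classical strong law
applies. One further inequality deals with the infinite horizon. The proof
needs no local weak convergence and no tightness criterion. It also
dispenses with two of the original assumptions: acyclic compartments and the
existence of a Malthusian parameter.
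\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The individual-based model}

This article concerns the epidemic model of \cite{DFS}. The course of one
infection is described by a random pair $\cX=(\cP,X)$. The simple point
process $\cP$ on $\RR_+$ lists the ages of infection at which contacts are
made. The c\`adl\`ag process $X$ takes values in a finite set $\cS$ of
compartments and gives the stage of the disease at each age. The two may
depend on each other in any way. We assume only that
\[
    \EE[\cP(\dd a)]=\tau(a)\,\dd a,\qquad
    R_0\coloneqq\int_0^\infty\tau(a)\,\dd a<\infty,
\]
and we put $p(a,i)=\PP(X(a)=i)$.

There are $N$ individuals. Each is infected at time $0$ with probability
$I_0=1-S_0\in(0,1)$, and its age of infection then has density $g$. A contact
made at time $t$ is aimed at a uniform individual. If that individual is
susceptible, it becomes infected with probability $c(t)$, where
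$c\colon\RR_+\to[0,1]$ is measurable. Section~\ref{S:model} gives the details.

\subsection{Law of large numbers for the age structure}

Let $\sigma^N_x$ be the infection time of individual $x$ and $X_x$ its
compartment process. The ages and compartments at time $t$ are recorded by
the measure
\[
    \mu^N_t=\sum_{x=1}^N\ind{\sigma^N_x\le t}\,
    \delta_{(t-\sigma^N_x,\;X_x(t-\sigma^N_x))}
\]
on $\RR_+\times\cS$. Finite measures carry the weak topology throughout.

\begin{theorem}\label{thm:age}
The Kermack--McKendrick equation
\begin{equation}\label{eq:KM}
\begin{gathered}
    \partial_tn+\partial_an=0,\qquad n(0,a)=I_0g(a),\\
    n(t,0)=c(t)S(t)\int_0^\infty n(t,a)\tau(a)\,\dd a,\qquad
    S(t)=1-\int_0^\infty n(t,a)\,\dd a,
\end{gathered}
\end{equation}
has a unique weak solution $n$, in the sense of Definition~\ref{def:weak}.
As $N\to\infty$,
\[
    \Big(\frac1N\mu^N_t(\dd a,\{i\});\,t\ge0\Big)\longrightarrow
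    \big(n(t,a)p(a,i)\,\dd a;\,t\ge0\big)
\]
in probability for the Skorohod topology.
\end{theorem}

This is Theorem~1 of \cite{DFS}. There it is also assumed that no compartment
can be re-entered and that $\tau$ has a Malthusian parameter. We use neither
assumption.

\subsection{Contact tracing}

The main theorem of \cite{DFS}, from which Theorem~\ref{thm:age} is deduced
in that paper, concerns the \emph{historical process}. This is the empirical
measure of the transmission chains, where a chain lists the infection time
and the pair $(\cP,X)$ of a case, of its infector, and so on back to an
initial case. The theorem states that the historical process converges up to
any fixed time, and over the whole epidemic if $c$ has a limit at infinity.
The limit is described by a backward Poisson tree. We prove both parts, with
the same description of the limit, as Theorem~\ref{thm:hist}. The convergence
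is obtained for all bounded measurable test functions.

\subsection{Two branching barriers}

If every contact succeeded, the epidemic would be a forest of independent
Crump--Mode--Jagers trees. Take a function $s$, and prune this forest by
keeping a contact at time $t$ with probability $c(t)s(t)$. Let $\Psi^N[s](t)$
be one minus the number of vertices left before time $t$, divided by $N$. The
susceptible fraction of the epidemic solves $S^N=\Psi^N[S^N]$, and its limit
solves $S=\Psi[S]$, where $\Psi=\EE\Psi^N$.

For deterministic $s$, the quantity $\Psi^N[s]$ is an average of i.i.d.\
terms. We shall choose two deterministic functions $s^-<S<s^+$, as close to
$S$ as we like, such that for large $N$
\[
    s^-\le\Psi^N[s^+]\quad\text{and}\quad\Psi^N[s^-]\le s^+ .
\]
Since $\Psi^N$ reverses order and only looks at the past, $S^N$ can never
leave the band between $s^-$ and $s^+$. The epidemic then lies, vertex by
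vertex, between the two corresponding branching processes. All the statements
on bounded time intervals follow from this.

\subsection{Link with literature}

\paragraph{Backward methods.}
Equation~\eqref{eq:KM} goes back to \cite{KM}. Barbour and Reinert \cite{BR}
derived the epidemic curve from forward and backward branching
approximations, for $c\equiv1$ and under stronger assumptions on $\cP$. The
proof in \cite{DFS} also looks backward. It represents the contacts by a
directed configuration model, invokes a local limit theorem for such graphs,
and extends it to marked graphs. It then shows that the transmission chain is
an almost everywhere continuous function of the rooted graph, using branching
random walks and, for the infinite horizon, a percolation argument. A
tightness proof comes last. None of these steps is needed below, and no
result of \cite{DFS} is used.

\paragraph{Comparison with independent copies.}
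Coupling an interacting system to i.i.d.\ copies driven by its limit is the
standard method of propagation of chaos \cite{Szn}. Forien, Pang and Pardoux
\cite{FPP2} (see also \cite{FPPZ}) combine it with Ranga Rao's law of large
numbers \cite{Rao} to obtain a short proof for epidemics with varying
infectivity. That proof is the closest in spirit to ours, and we borrow the
use of \cite{Rao} from it. It requires contacts to occur at a bounded random
rate, so that each susceptible can be driven by its own Poisson measure. A
general $\cP$ has no such representation. Here the independent objects are
whole trees, which also carry the transmission chains.

\paragraph{Branching bounds.}
Obtaining an epidemic by thinning a branching process is classical
\cite{BD}, and the branching process with contact rate $c$ is studied in
\cite{FR}. We claim no novelty for the pruned forest itself. Bounding the
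\emph{early phase} between two branching processes goes back to Whittle
\cite{Whi}; see \cite{FPP1} for a non-Markovian version. Our point is that
barriers which follow the limit, and widen as in the differential equation
method \cite{Wor}, keep such bounds valid through the nonlinear phase. For
the infinite horizon we use the familiar fact that an epidemic ends at or
below the herd immunity threshold (compare \cite{BHI}), together with a
weighting of infections in the spirit of Sellke \cite{Sel}.

\subsection{Outline}

Section~\ref{S:model} defines the model and Section~\ref{S:forest} builds it
from a forest. Section~\ref{S:pde} solves \eqref{eq:KM} and constructs the
limiting law of the chains. Section~\ref{S:tree} rewrites that law in terms
of the Poisson tree of \cite{DFS}, and serves no other purpose. The barrier
argument is in Section~\ref{S:conv}, and the two theorems are proved in
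Section~\ref{S:hist}.

\section{Description of the model}\label{S:model}

The individuals $x\in\{1,\dots,N\}$ carry i.i.d.\ copies $\cX_x=(\cP_x,X_x)$
of $\cX$. Independently, each one is an initial case with probability $I_0$,
and then $\sigma^N_x=-Z_x$, where $Z_x$ is an independent copy of a variable
$Z$ with density $g$. An infected individual $x$ makes a contact at every
positive time $\sigma^N_x+a$ with $a\in\cP_x$. Contacts are treated in
chronological order. A contact at time $t$ picks a uniform target $y$. If $y$
is still susceptible, then with probability $c(t)$ it is infected by $x$ and
we set $\sigma^N_y=t$. All these choices are independent. Individuals who are
never infected have $\sigma^N_y=\infty$.

Let $\mathscr X$ be the state space of $\cX$, with the product of the vague
and Skorohod topologies. A \emph{chain} is an element
$\gamma=((t_0,\xi_0),\dots,(t_k,\xi_k))$ of the disjoint union
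$\Gamma=\bigsqcup_{k\ge0}(\RR\times\mathscr X)^{k+1}$. We write
$t_\gamma=t_0$, we write $\cP_\gamma$ for the point measure of $\xi_0$, and
$(t,\xi)\cdot\gamma$ is the chain $\gamma$ with a new first entry $(t,\xi)$.
An initial case has the chain $\cA^N_x=(\sigma^N_x,\cX_x)$. If $y$ is
infected by $x$, then $\cA^N_y=(\sigma^N_y,\cX_y)\cdot\cA^N_x$. The
historical process, in full and up to time $t$, is
\[
    H^N=\sum_{x}\ind{\sigma^N_x<\infty}\,\delta_{\cA^N_x},\qquad
    H^N_t=\sum_{x}\ind{\sigma^N_x\le t}\,\delta_{\cA^N_x}.
\]
Note that $(\mu^N_t;\,t\ge0)$ is a function of $H^N$.

We set $\tau=0$ on $(-\infty,0)$ and $c=0$ on $(-\infty,0]$. We write
$\nu(f)=\int f\,\dd\nu$, and $\Hin$ denotes $I_0$ times the law of the
one-entry chain $(-Z,\cX)$, with $Z$ and $\cX$ independent.

\section{Forest of infection}\label{S:forest}

\subsection{The forest of potential infections}

To each nonempty finite word $u$ on the alphabet $\NN=\{1,2,\dots\}$ attach a
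copy $\cX_u=(\cP_u,X_u)$ of $\cX$ and a uniform variable $V_u$ on $(0,1)$.
Each one-letter word $x$ is a \emph{root} with probability $I_0$, and then
has time $t_x=-Z_x$. All these variables are independent. Roots are
vertices. If $u$ is a vertex and the $i$-th atom $a$ of $\cP_u$ satisfies
$t_u+a>0$, then $ui$ is a vertex, with parent $u$ and time $t_{ui}=t_u+a$.
Chains are defined by $\cA_x=(t_x,\cX_x)$ and
$\cA_{ui}=(t_{ui},\cX_{ui})\cdot\cA_u$. A vertex counts among its own
ancestors and descendants.

Let $F^N$ be the set of vertices whose first letter is at most $N$. It is a
union of $N$ i.i.d.\ trees, each empty with probability $S_0$. Whether $u$ is
a vertex, and its time, depend only on the root and on the point processes of
the strict ancestors of $u$.

Put $U(T)=\sum_{k\ge0}\tau^{*k}([0,T])$, where $\tau^{*0}=\delta_0$. This is
finite, because
$\tau^{*k}([0,T])\le e^{\lambda T}(\int e^{-\lambda a}\tau(a)\,\dd a)^k$ and
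the integral is less than $1$ for large $\lambda$. Summing over generations
gives two facts.
\begin{itemize}
    \item Given its time, a non-root vertex has on average at most $U(T)$
    descendants with time at most $T$.
    \item The times of the non-root vertices of $F^1$ have the intensity
    $m=I_0\sum_{k\ge0}\tau^{*k}*\bar\tau$, where
    $\bar\tau(t)=\ind{t>0}\int_0^\infty g(z)\tau(t+z)\,\dd z$. In particular
    $\int_0^Tm\le R_0U(T)<\infty$.
\end{itemize}
So $F^N$ has a.s.\ finitely many vertices before any given time.

The times of the non-root vertices are a.s.\ distinct. For siblings this
holds because $\cP$ is simple. If $u$ and $v$ have different parents and $u$
is at least as long as $v$, then the point process of the parent of $u$ is
independent of that parent's time and of $t_v$, and it has no fixed atom.

\subsection{Pruning}

Let $s\colon\RR_+\to\RR$ be measurable. Call a non-root vertex $v$
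\emph{$s$-open} if $V_v\le c(t_v)s(t_v)$. Let $F^N[s]$ be the set of
$u\in F^N$ all of whose non-root ancestors are $s$-open, and put
\[
    \Psi^N[s](t)=1-\frac1N\#\{u\in F^N[s]:t_u<t\},\qquad t\ge0.
\]
Raising $s$ opens more vertices, and times increase along lines of descent.
Hence
\begin{equation}\label{eq:mono}
    s(t_v)\le s'(t_v)\text{ for all non-root }v\in F^N\text{ with }t_v<t
    \quad\Longrightarrow\quad\Psi^N[s](t)\ge\Psi^N[s'](t).
\end{equation}
For deterministic $s$, let $\Psi[s]=\EE\Psi^1[s]$. This function is
nonincreasing and starts from $S_0$. It is continuous, since its increments
are bounded by those of $\int_0^tm$.

\begin{lemma}\label{lem:lip}
Fix $T>0$ and put $\kappa=U(T)\,m$. For deterministic $s,s'$ and $t\le T$,
\[
    |\Psi[s](t)-\Psi[s'](t)|
    \le\EE\,\#\{u\in F^1[s]\,\triangle\,F^1[s']:t_u\le t\}
    \le\int_0^t|s(r)-s'(r)|\,\kappa(r)\,\dd r.
\]
\end{lemma}

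\begin{proof}
The first inequality is clear. A vertex counted in the middle term descends
from a non-root vertex $v$, with $t_v\le t$, that is open for exactly one of
$s$ and $s'$. Given $t_v$, this event has probability at most
$|s(t_v)-s'(t_v)|$. It is independent of the descendants of $v$, of which on
average at most $U(T)$ appear by time $T$. Now sum over $v$.
\end{proof}

\subsection{Infection process}

Declare the roots of $F^N$ infected, and visit its other vertices in
chronological order. Declare $u$ infected if its parent is infected and
$V_u\le c(t_u)S^N(t_u)$, where
\[
    S^N(t)=1-\frac1N\#\{v\text{ infected}:t_v<t\}.
\]
No vertex is infected once $S^N$ has reached $0$, so $S^N$ stays in $[0,1]$.
By construction,
\begin{equation}\label{eq:fixN}
    \{\text{infected vertices}\}=F^N[S^N],\qquad S^N=\Psi^N[S^N].
\end{equation}

\begin{proposition}\label{prop:rep}
The measure $\sum_{u\in F^N[S^N]}\delta_{\cA_u}$ has the law of $H^N$.
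\end{proposition}

\begin{proof}
The initial cases have the same law in the two constructions. In the model of
Section~\ref{S:model}, reveal $\cX_y$ only when $y$ is infected, and reveal
the outcome of a contact only when it occurs. What has been revealed
determines the next contact, and its time $t$. This contact creates a case
with probability $c(t)$ times the current fraction of susceptibles, and the
new case receives an independent copy of $\cX$. In the forest, take the next
child $u$ of an infected vertex, reveal $V_u$, and reveal $\cX_u$ if $u$ is
infected. The transition is the same. Both procedures stop after finitely
many steps.
\end{proof}

From now on $H^N$, $H^N_t$ and $\mu^N_t$ are built from the forest. The limits
we seek are deterministic, so this does not affect convergence in probability.

\section{Kermack--McKendrick PDE}\label{S:pde}

We use the notion of solution of \cite[Section~3]{DFS}, which comes from the
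method of characteristics.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:KM} is a function $n(t,a)=b(t-a)$, where
$b\ge0$ is locally integrable, $b(t)=I_0g(-t)$ for $t<0$, and
$S(t)=S_0-\int_0^tb$ satisfies
\begin{equation}\label{eq:delay}
    S(t)=S_0\exp\Big(-\int_0^tc(r)\,(\tau*b)(r)\,\dd r\Big),\qquad t\ge0.
\end{equation}
Functions $b$ that agree almost everywhere are identified.
\end{definition}

Equation \eqref{eq:delay} is the integrated form of the linear equation
$S'=-c\,(\tau*b)\,S$. It is therefore equivalent to
\begin{equation}\label{eq:renewal}
    b=c\,S\,(\tau*b)\quad\text{a.e.\ on }(0,\infty).
\end{equation}

For a deterministic $s$ with values in $[0,1]$, define the mean measure
$H[s]=\EE\sum_{u\in F^1[s]}\delta_{\cA_u}$ on $\Gamma$. Group the non-root
vertices by parent and average over their own variables $(V_u,\cX_u)$. This
shows that $\rho=H[s]$ satisfies, for all measurable $f\ge0$,
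\begin{equation}\label{eq:chain}
    \rho(f)=\Hin(f)+\int\rho(\dd\gamma)\int\cP_\gamma(\dd a)\,
    (cs)(t_\gamma+a)\;\EE f\big((t_\gamma+a,\cX)\cdot\gamma\big),
\end{equation}
where $cs=0$ on $(-\infty,0]$. It is the only solution. Indeed,
\eqref{eq:chain} prescribes $\rho$ on chains with one entry, and expresses
$\rho$ on chains with $k+1$ entries in terms of $\rho$ on chains with $k$
entries.

Under $H[s]$ the time $t_\gamma$ has a density $b_s$, equal to $I_0g(-t)$ for
$t<0$ and at most $m(t)$ for $t>0$. Since $\cP_u$ is independent of $t_u$ and
of the event $\{u\in F^1[s]\}$, equation \eqref{eq:chain} gives
\begin{equation}\label{eq:bs}
    b_s=c\,s\,(\tau*b_s)\quad\text{a.e.\ on }(0,\infty),
    \qquad\text{while}\qquad\Psi[s](t)=S_0-\int_0^tb_s.
\end{equation}

\begin{proposition}\label{prop:fix}
The map $\Psi$ has a unique fixed point $S$. It takes values in $(0,1]$, and
$b=b_S$ gives the unique weak solution of \eqref{eq:KM}.
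\end{proposition}

\begin{proof}
Fix $T$ and put $w(t)=\exp\int_0^t\kappa$, with $\kappa$ as in
Lemma~\ref{lem:lip}. Then $\int_0^tw^2\kappa\le w(t)^2/2$, so $\Psi$ is a
$\frac12$-contraction of $C([0,T])$ for the norm $\sup|s|/w^2$. Any fixed
point is continuous and $T$ is arbitrary, so $\Psi$ has a unique fixed point
$S$ on $\RR_+$.

This function is continuous and nonincreasing, with $S(0)=S_0$. If it reaches
$0$, no later vertex is $S$-open and it stays at $0$. So $S$ has values in
$[0,1]$, and \eqref{eq:bs} shows that $b_S$ solves \eqref{eq:renewal}. By
\eqref{eq:delay}, $S>0$.

Conversely, let $b$ give a weak solution and put $s(t)=S_0-\int_0^tb$, which
lies in $(0,1]$. The function $h=|b-b_s|$ vanishes on $(-\infty,0)$ and
satisfies $h\le\tau*h$ a.e. Hence
$\int_0^Th\le\tau^{*k}([0,T])\int_0^Th$ for all $k$, and the right-hand side
tends to $0$. Thus $b=b_s$, so that $s=\Psi[s]$ and $s=S$.
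\end{proof}

In the rest of the article $S$ and $b$ are these functions, $H=H[S]$, and
$H_t$ is the restriction of $H$ to $\{t_\gamma\le t\}$. Since
$\int_\RR b\le1$, equation \eqref{eq:delay} gives
$S_\infty\coloneqq\lim_{t\to\infty}S(t)\ge S_0e^{-R_0}>0$.

\begin{remark}
Iterating \eqref{eq:chain} makes $H$ explicit. On chains with $k+1\ge2$
entries, the times $t_0>\dots>t_{k-1}>0>t_k$ have density
\[
    I_0\,g(-t_k)\prod_{j=0}^{k-1}c(t_j)S(t_j)\,\tau(t_j-t_{j+1}).
\]
Given the times, the marks are independent, $\xi_0$ is distributed as $\cX$,
and $\xi_j$ has the Palm law of $\cX$ at age $t_{j-1}-t_j$ for $j\ge1$. The
density telescopes into $b(t_0)\prod_jQ(t_j,t_{j+1})$, where
$Q(t,r)=c(t)S(t)\tau(t-r)b(r)/b(t)$. This is the backward Markov chain found
in \cite[Section~5.3]{DFS}.
\end{remark}

\section{The limiting Poisson tree}\label{S:tree}

\subsection{Definition}

We recall the tree of \cite[Section~5.2]{DFS}. Let
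$C(\dd a,\dd\xi)=\EE[\cP(\dd a)\ind{\cX\in\dd\xi}]$ be the Campbell measure
of $\cX$. Vertices have type (S) or (I). The root $\varnothing$ has type (S)
and carries an independent mark $\xi_\varnothing$ distributed as $\cX$. Each
(S) vertex independently has two independent Poisson families of children
$y$:
\begin{itemize}
    \item children of type (S), whose data $(a_y,\xi_y)$ have intensity
    $S_0\,C(\dd a,\dd\xi)$, attached by edges of length $a_y$;
    \item childless children of type (I), whose data $(z_y,a_y,\xi_y)$ have
    intensity $I_0\,g(z)\,\dd z\,\ind{a>z}\,C(\dd a,\dd\xi)$, attached by
    edges of length $a_y-z_y$.
\end{itemize}
The mean sizes of these families are $S_0R_0$ and $I_0\int\bar\tau$. Every
non-root vertex also carries an independent uniform variable $V_y$.

An (I) vertex has infection time $\sigma_y=-z_y$ and chain
$\cA_y=(\sigma_y,\xi_y)$. An (S) vertex $v$ has infection time
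\begin{equation}\label{eq:rec}
    \sigma_v=\min\{\sigma_y+a_y:\ y\text{ child of }v,\ \sigma_y<\infty,\
    V_y\le c(\sigma_y+a_y)\}\in[0,\infty],
\end{equation}
with $\min\emptyset=\infty$. If $\sigma_v<\infty$, its chain is
$\cA_v=(\sigma_v,\xi_v)\cdot\cA_y$, where $y$ is the minimizer. The minimizer
is a.s.\ unique because edge lengths have densities. The successive
minimizers form the \emph{active geodesic} of \cite{DFS}, and \eqref{eq:rec}
is the recursion that computes it there. We write
$\sigma^\infty=\sigma_\varnothing$ and $\cA^\infty=\cA_\varnothing$.

To see that this is well defined, let $d_v$ be the total length of the path
from $v$ to the root. On average, at most $(1+R_0)U(t)$ vertices have
$d_v\le t$. Deciding whether $\sigma_v\le t-d_v$, and computing $\sigma_v$ if
so, requires only the same information for the children $y$ with $d_y\le t$.
A finite induction for each $t$ therefore gives a unique solution of
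\eqref{eq:rec}. It also shows that when $\sigma_v<\infty$ the successive
minimizers end at an (I) vertex.

\subsection{Law of the ancestral path}

\begin{proposition}\label{prop:tree}
We have $H=\Hin+S_0\,\PP(\cA^\infty\in\cdot\,,\ \sigma^\infty<\infty)$.
\end{proposition}

\begin{proof}
Call the right-hand side $\rho$, and put $s(t)=S_0\PP(\sigma^\infty\ge t)$.
The mark of the root has the law of $\cX$, and it is independent of
$\sigma^\infty$ and of the other entries of $\cA^\infty$. The tree below an
(S) child $y$ is a copy of the whole tree, independent of $(a_y,\xi_y)$, and
$C$ is the law of $\cX$ weighted by $\cP(\dd a)$. So the pairs $(\cA_y,a_y)$,
over the (S) children of the root with $\sigma_y<\infty$, form a Poisson
process with intensity
$S_0\PP(\cA^\infty\in\dd\gamma,\,\sigma^\infty<\infty)\,\cP_\gamma(\dd a)$.
For the (I) children the intensity is
$\Hin(\dd\gamma)\,\cP_\gamma(\dd a)\ind{t_\gamma+a>0}$. After thinning, the
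pairs that compete in \eqref{eq:rec} at the root form a Poisson process $\Pi$
with finite intensity
\[
    \Lambda(\dd\gamma,\dd a)=\rho(\dd\gamma)\,\cP_\gamma(\dd a)\,c(t_\gamma+a).
\]
The Mecke formula \cite[Theorem~4.1]{LP} states that
$\EE\sum_{q\in\Pi}h(q,\Pi-\delta_q)=\int\EE h(q,\Pi)\,\Lambda(\dd q)$ for
measurable $h\ge0$. A point $(\gamma,a)$ is the minimizer when no other point
comes before time $t_\gamma+a$. Hence
\[
    \EE\big[f(\cA^\infty)\ind{\sigma^\infty<\infty}\big]
    =\int\Lambda(\dd\gamma,\dd a)\,\PP(\sigma^\infty\ge t_\gamma+a)\;
    \EE f\big((t_\gamma+a,\cX)\cdot\gamma\big).
\]
Multiplying by $S_0$ shows that $\rho$ solves \eqref{eq:chain}, so
$\rho=H[s]$. Then
$\Psi[s](t)=1-\rho(t_\gamma<t)=S_0-S_0\PP(\sigma^\infty<t)=s(t)$, and $s=S$
by Proposition~\ref{prop:fix}.
\end{proof}

\section{Convergence of the infection forest}\label{S:conv}

We need the following uniform version of the strong law, due to Ranga Rao
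\cite{Rao}. We include the standard proof.

\begin{lemma}\label{lem:ulln}
Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ real processes on $[0,T]$ whose paths have
one-sided limits and are all right-continuous or all left-continuous. If
$\EE\sup|Y|<\infty$, then a.s.\
$\sup_{t\le T}\big|\frac1N\sum_{x\le N}Y_x(t)-\EE Y(t)\big|\to0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. By dominated convergence, for each $t$ there is $\delta>0$ such
that the mean oscillation of $Y$ is at most $\eps$ on each of $(t-\delta,t)$
and $(t,t+\delta)$. By compactness, $[0,T]$ is covered by finitely many
points and finitely many such intervals. Apply the strong law at these
points, at one point of each interval, and to the oscillation on each
interval. The limit superior is then at most $2\eps$.
\end{proof}

The next result is the heart of the proof. It says that, up to $o(N)$
vertices, the epidemic \emph{is} the forest of independent trees $F^N[S]$.

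\begin{proposition}\label{prop:main}
For $T>0$, let $\Delta^N_T=\#\{u\in F^N[S^N]\,\triangle\,F^N[S]:t_u\le T\}$.
Then $\Delta^N_T/N\to0$ a.s.
\end{proposition}

\begin{proof}
Fix $\eps>0$. On $[0,T]$ put $w(t)=\exp\int_0^t\kappa$ and
$s^\pm=S\pm\eps w$. Since $\Psi[S]=S$, Lemma~\ref{lem:lip} gives
\[
    |\Psi[s^\pm](t)-S(t)|\le\eps\int_0^tw\kappa=\eps w(t)-\eps.
\]
The functions $s^\pm$ are deterministic, so Lemma~\ref{lem:ulln} applies to
$\Psi^N[s^\pm]$. Almost surely, for all large $N$, we have
$|\Psi^N[s^\pm]-\Psi[s^\pm]|\le\eps$ on $[0,T]$, and therefore
\begin{equation}\label{eq:barrier}
    s^-\le\Psi^N[s^+]\quad\text{and}\quad\Psi^N[s^-]\le s^+
    \qquad\text{on }[0,T].
\end{equation}
Fix such an $N$, and let $t\le T$. Suppose that $s^-\le S^N\le s^+$ at all
vertex times in $(0,t)$. Then \eqref{eq:mono}, \eqref{eq:fixN} and
\eqref{eq:barrier} give
\[
    s^-(t)\le\Psi^N[s^+](t)\le S^N(t)\le\Psi^N[s^-](t)\le s^+(t).
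\]
By induction, $s^-\le S^N\le s^+$ at each of the finitely many vertex times
in $(0,T]$.

It follows that, up to time $T$, both $F^N[S^N]$ and $F^N[S]$ contain
$F^N[s^-]$ and are contained in $F^N[s^+]$. By the strong law and
Lemma~\ref{lem:lip}, a.s.
\[
    \limsup_{N\to\infty}\frac{\Delta^N_T}{N}
    \le\EE\,\#\{u\in F^1[s^+]\setminus F^1[s^-]:t_u\le T\}\le2\eps\,w(T).
\]
As $w$ does not depend on $\eps$, we conclude by letting $\eps\to0$ along a
sequence.
\end{proof}

\section{Convergence of the historical process}\label{S:hist}

The following is the main theorem of \cite[Section~7]{DFS}. We write
$\mathcal L$ for the law of a random variable.

\begin{theorem}[Convergence of the historical process]\label{thm:hist}
\leavevmode
\begin{enumerate}
\item[(i)] For every $t\ge0$,
\[
    \frac1NH^N_t\longrightarrow
    S_0\PP(\sigma^\infty\le t)\,\mathcal L(\cA^\infty\mid\sigma^\infty\le t)
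    +I_0\,\mathcal L(-Z,\cX).
\]
\item[(ii)] If $c(t)$ has a limit as $t\to\infty$, then
\[
    \frac1NH^N\longrightarrow
    S_0\PP(\sigma^\infty<\infty)\,\mathcal L(\cA^\infty\mid\sigma^\infty<\infty)
    +I_0\,\mathcal L(-Z,\cX).
\]
\end{enumerate}
In both cases the integral of every bounded measurable function converges in
probability. In particular the measures converge in probability for the weak
topology.
\end{theorem}

By Proposition~\ref{prop:tree}, the two limits are $H_t$ and $H$. The last
sentence of the theorem holds because a basic weak neighbourhood of the limit
involves only finitely many test functions.

\begin{proof}[Proof of Theorem~\ref{thm:hist}(i)]
Let $f$ be bounded and measurable, and let $T>t$. Then
\[
    \Big|H^N_t(f)-\sum_{u\in F^N[S]}f(\cA_u)\ind{t_u\le t}\Big|
    \le\|f\|_\infty\,\Delta^N_T.
\]
Grouped by tree, the sum consists of $N$ i.i.d.\ integrable terms with mean
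$H_t(f)$. The strong law and Proposition~\ref{prop:main} give
$H^N_t(f)/N\to H_t(f)$ a.s.
\end{proof}

For part (ii) we must show that few infections occur late.

\begin{lemma}\label{lem:late}
Suppose that $c(t)\to c_*$, and let $D^N_T$ be the number of infected
vertices with time at least $T$. Then
$\lim_{T\to\infty}\limsup_{N\to\infty}\EE[(D^N_T/N)^2]=0$.
\end{lemma}

\begin{proof}
Put $\beta_T=\int_T^\infty b$. Suppose first that $\beta_T=0$ for some $T>0$.
Then $F^N[S]$ has a.s.\ no vertex with time at least $T$. Given the unpruned
forest and its times, $u$ belongs to $F^N[S]$ with probability
$\prod_vc(t_v)S(t_v)$, the product being over the non-root ancestors of $u$.
Since $S>0$, a.s.\ every $u$ with $t_u\ge T$ has such an ancestor with
$c(t_v)=0$. That ancestor is not infected, so $D^N_T=0$ a.s., and we are done.

Suppose now that $\beta_T>0$ for all $T$. Integrating \eqref{eq:renewal} over
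$(T,\infty)$ gives $\beta_T\ge(\inf_{t\ge T}c(t))\,S_\infty R_0\,\beta_T$.
Hence
\begin{equation}\label{eq:herd}
    c_*R_0\le1/S_\infty.
\end{equation}
Fix $T>0$, write $D=D^N_T$ and $\bar c_T=\sup_{t\ge T}c(t)$, and consider
\[
    W=\sum_{u\text{ infected},\ t_u\ge T}\frac1{S^N(t_u)}.
\]
We bound $W$ from below and $\EE W$ from above. We use the conventions
$0/0=0$ and $1/0=\infty$, noting that $D=0$ when $S^N(T)=0$.

The successive denominators in $W$ are $S^N(T)-j/N$ for $0\le j<D$. Since
$1/(y-z)\ge1/y+z$ whenever $0\le z<y\le1$,
\begin{equation}\label{eq:low}
    W\ge\frac{D}{S^N(T)}+\frac{D(D-1)}{2N}.
\end{equation}

The time $t_u$, the value $S^N(t_u)$ and the status of the parent of $u$ do
not depend on $V_u$. Averaging over $V_u$ shows that $\EE W$ is at most
$\bar c_T$ times the mean number of vertices with time at least $T$ and an
infected parent. Next, the time and status of a vertex $v$ do not depend on
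$\cP_v$, which affects only later vertices. Averaging over $\cP_v$ and writing
$\theta(r)=\int_r^\infty\tau$, we get
\begin{equation}\label{eq:up}
    \EE W\le\bar c_T\,\EE\sum_{v\text{ infected}}\theta(T-t_v)
    \le\bar c_TR_0\,\EE D+N\eta^N_T,
\end{equation}
where $\eta^N_T=\frac1N\EE\sum_{v\text{ infected},\,t_v<T}\theta(T-t_v)$.

Combining \eqref{eq:low} and \eqref{eq:up}, and using $D\le N$, gives
\[
    \frac{\EE[D(D-1)]}{2N^2}\le\eta^N_T
    +\EE\Big[\Big(\bar c_TR_0-\frac1{S^N(T)}\Big)^+\Big].
\]
By Theorem~\ref{thm:hist}(i) and bounded convergence, the right-hand side
converges as $N\to\infty$ to
\[
    \int_{-\infty}^Tb(r)\,\theta(T-r)\,\dd r
    +\Big(\bar c_TR_0-\frac1{S(T)}\Big)^+.
\]
As $T\to\infty$, the first term vanishes by dominated convergence and the
second by \eqref{eq:herd}. Since $D/N^2\le1/N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hist}(ii)]
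For bounded measurable $f$ and $T>0$,
\[
    \Big|\frac1NH^N(f)-H(f)\Big|\le\Big|\frac1NH^N_T(f)-H_T(f)\Big|
    +\|f\|_\infty\Big(\frac{D^N_T}N+\int_T^\infty b\Big).
\]
Let $N\to\infty$ and then $T\to\infty$, and use part (i) and
Lemma~\ref{lem:late}.
\end{proof}

Taking $f=1$ shows that, when $c$ converges, the final fraction of infected
individuals tends to $1-S_\infty$. It remains to treat the age structure.

\begin{proof}[Proof of Theorem~\ref{thm:age}]
Existence and uniqueness were proved in Proposition~\ref{prop:fix}. Let
$\phi$ be bounded and continuous on $\RR_+\times\cS$, and put
\[
    Y_x(t)=\sum_u\ind{t_u\le t}\,\phi\big(t-t_u,X_u(t-t_u)\big),
\]
where the sum is over the vertices of $F^x[S]$ with first letter $x$. These
processes are i.i.d.\ and c\`adl\`ag. On $[0,T]$ they are bounded by
$\|\phi\|_\infty$ times the number of vertices of the tree up to time $T$,
which is integrable. Since $X_u$ is independent of $t_u$ and of the event
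$\{u\in F^x[S]\}$,
\[
    \EE Y_x(t)=\sum_{i\in\cS}\int_0^\infty\phi(a,i)\,b(t-a)\,p(a,i)\,\dd a.
\]
Moreover $|\mu^N_t(\phi)-\sum_{x\le N}Y_x(t)|\le\|\phi\|_\infty\Delta^N_T$
for all $t\le T$. By Lemma~\ref{lem:ulln} and Proposition~\ref{prop:main},
$\mu^N_t(\phi)/N$ converges a.s.\ to $\EE Y_1(t)$, uniformly on $[0,T]$.

The weak topology on finite measures on $\RR_+\times\cS$ is induced by the
metric $\sum_k2^{-k}(1\wedge|\mu(\phi_k)-\mu'(\phi_k)|)$, for a suitable
sequence $(\phi_k)$ of bounded continuous functions. We have thus proved
almost sure convergence, locally uniformly in time, for this metric. This
implies convergence in the Skorohod topology.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} F.~Ball and P.~Donnelly. Strong approximations for epidemic
models. \emph{Stochastic Process. Appl.} 55 (1995), 1--21.

\bibitem{BR} A.~D. Barbour and G.~Reinert. Approximating the epidemic curve.
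\emph{Electron. J. Probab.} 18 (2013).

\bibitem{BHI} C.~Borgs, K.~Huang and C.~Ikeokwu. A law of large numbers for
SIR on the stochastic block model: a proof via herd immunity.
arXiv:2410.07097.

\bibitem{DFS} J.-J. Duchamps, F.~Foutel-Rodier and E.~Schertzer. General
epidemiological models: law of large numbers and contact tracing.
\emph{Electron. J. Probab.} 28 (2023), 1--37. arXiv:2106.13135.

\bibitem{FPP1} R.~Forien, G.~Pang and \'E.~Pardoux. Epidemic models with
varying infectivity. \emph{SIAM J. Appl. Math.} 81 (2021), 1893--1930.

\bibitem{FPP2} R.~Forien, G.~Pang and \'E.~Pardoux. Multi-patch multi-group
epidemic model with varying infectivity. arXiv:2111.06231.

\bibitem{FPPZ} R.~Forien, G.~Pang, \'E.~Pardoux and A.~B. Zotsa-Ngoufack.
Stochastic epidemic models with varying infectivity and waning immunity.
arXiv:2210.04667.

\bibitem{FR} F.~Foutel-Rodier et al. From individual-based epidemic models to
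McKendrick--von Foerster PDEs: a guide to modeling and inferring COVID-19
dynamics. \emph{J. Math. Biol.} 85 (2022). arXiv:2007.09622.

\bibitem{KM} W.~O. Kermack and A.~G. McKendrick. A contribution to the
mathematical theory of epidemics. \emph{Proc. Roy. Soc. London Ser. A} 115
(1927), 700--721.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{Rao} R.~Ranga Rao. The law of large numbers for $D[0,1]$-valued
random variables. \emph{Theory Probab. Appl.} 8 (1963), 70--74.

\bibitem{Sel} T.~Sellke. On the asymptotic distribution of the size of a
stochastic epidemic. \emph{J. Appl. Probab.} 20 (1983), 390--394.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes
in Math. 1464, Springer, 1991.

\bibitem{Whi} P.~Whittle. The outcome of a stochastic epidemic---a note on
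Bailey's paper. \emph{Biometrika} 42 (1955), 116--122.

\bibitem{Wor} N.~C. Wormald. The differential equation method for random
graph processes and greedy algorithms. In \emph{Lectures on Approximation and
Randomized Algorithms}, PWN, Warsaw, 1999.

\end{thebibliography}

\end{document}
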